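\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{question}{Question}
\newtheorem{theorem}[question]{Theorem}
\newcommand{\Z}{\mathbb Z}

\title{A greedy lamplighter tree of no growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tim\'ar's theorem that an invariant random spanning tree of a Cayley graph need not have an exponential growth rate. Our tree spans the lamplighter graph and is defined by a single greedy rule with no parameters.
\end{abstract}

Write $B_\Gamma(o,n)$ for the set of vertices within distance $n$ of $o$ in a graph $\Gamma$. The following problem was raised by Kaimanovich in 2011.

\begin{question}
Must $\log|B_\Gamma(o,n)|/n$ converge almost surely when $(\Gamma,o)$ is a unimodular random rooted graph?
\end{question}

Tim\'ar \cite{T} showed that convergence can fail even for an invariant spanning tree of a transitive unimodular graph, with lower limit $0$ and upper limit a constant $c\ge 1/6$. We reprove his theorem in the following slightly stronger form.

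\begin{theorem}\label{main}
There is a $4$-regular Cayley graph $G$ of the lamplighter group, an ${\rm Aut}(G)$-invariant random spanning tree $\Gamma$ of $G$, and a constant $c\ge\frac12\log 2>\frac16$, such that almost surely every vertex $o$ satisfies
\[
\liminf_{n\to\infty}\frac{\log|B_\Gamma(o,n)|}{n}=0
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log|B_\Gamma(o,n)|}{n}=c .
\]
\end{theorem}

We call these two limits the lower and upper growth rates. Cayley graphs are transitive and unimodular, and their invariant spanning trees are unimodular random graphs; see \cite{AL}.

The example in \cite{T} lives on the product of the lamplighter graph, the triangular lattice and $K_{10}$. Critical percolation and nested partitions at rapidly increasing scales cut this graph into finite pieces, which are then filled with Hamiltonian paths or geodesic trees. If one only wants a unimodular random graph without a growth rate, one can instead modify the canopy tree level by level, as done by Baccelli, Haji-Mirsadeghi and Khezeli \cite[Section 3.2.1]{BHK} and by Mester and Tim\'ar \cite{MT}. These constructions do not supply a spanning tree of a transitive graph. Neither does the embedding theorem of \cite{BLS}, which realizes a unimodular tree of bounded degree as just one cluster of an invariant percolation. In the positive direction, Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH} proved that a unimodular tree with degrees at most $d$ has a growth rate once its upper growth rate exceeds $\frac12\log(d-1)$.

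From \cite{T} we keep the lamplighter group and the idea of looking at balls that are about to leave a finite piece of the tree. We do not design the pieces or choose any scales. Instead, the lamplighter performs invasion percolation \cite{WW} on the line, and both the slow and the fast scales occur by chance.

\begin{proof}[Proof of Theorem \ref{main}]\mbox{}

\medskip\noindent
{\bf Construction:}
Put a lamp at each point of $\Z+\frac12$. A vertex of $G$ is a pair $(\xi,s)$, where $\xi$ is a finitely supported $\Z_2$-valued function on the lamps and $s\in\Z$ is the position of a marker. Along an edge of $G$ the marker moves by $\pm1$, and the lamp that it crosses may be set to either state. This is the Diestel--Leader graph, a Cayley graph of $L=\Z_2\wr\Z$ (see \cite{W}). The action of $L$ is generated by translations and by adding a fixed finitely supported function to $\xi$.

Give each lamp $e$ a uniform \emph{target} $\eta(e)\in\Z_2$ and a uniform \emph{height} $U(e)\in(0,1)$, all independent. At a vertex $(\xi,s)$, call the lamp $e$ \emph{wrong} if $\xi(e)\ne\eta(e)$. Every vertex $x$ gets a neighbor $p(x)$ by the following rule.

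\begin{quote}
\emph{Find the nearest wrong lamp on each side of the marker. Take one step towards the lower of the two, and set the lamp you cross to its target.}
\end{quote}

Let $\Gamma$ consist of all the edges $\{x,p(x)\}$.

\medskip\noindent
{\bf Verification:}
Call $x,p(x),p^2(x),\dots$ the \emph{trajectory} of $x$. Along it the marker walks straight to the lower of the two nearest wrong lamps, corrects it, and repeats. No lamp ever becomes wrong. The growth at a given scale is decided by the order of the few highest lamps. If they make the marker zigzag, it spends a long time among few lamps, and a ball is small. If they make it sweep in one direction, exponentially many trajectories merge, and a ball is large.

We start with an observation. Call two lamps $a<b$ a \emph{trap} for $x$ if, at $x$, both are wrong, the marker is between them, and both are higher than all wrong lamps between them.
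\begin{itemize}
\item[$(*)$] \emph{If $a,b$ is a trap for $x$, then the trajectory of $x$ corrects all wrong lamps between $a$ and $b$ before crossing either. It then crosses the lower of $a$ and $b$.}
\end{itemize}
Indeed, while a wrong lamp remains strictly between $a$ and $b$, one of the two nearest wrong lamps lies there, and hence so does the lower of the two.

\medskip\noindent
\emph{$\Gamma$ is an invariant spanning tree.}
A cycle in $\Gamma$ has as many edges as vertices, so $p$ would map its vertex set into itself. This is impossible, since every trajectory corrects infinitely many lamps. Next, given two vertices, take an interval $I=[-n,n]$, $n\ge1$, containing both markers and the supports of both configurations. On each side of $I$, take the nearest lamp that has target $1$ and is higher than all lamps in $I$. These two lamps exist almost surely and form a trap for both vertices. By $(*)$ the two trajectories leave the trap at the same vertex, so $\Gamma$ is connected.

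Let $L$ act on $\eta$ as it does on $\xi$, and on $U$ by translation. This preserves the law of $(\eta,U)$ and commutes with the rule, so the law of $\Gamma$ is $L$-invariant. Since $\Gamma$ is connected, its lower and upper growth rates do not depend on the root. They are therefore translation-invariant functions of the i.i.d.\ sequence $(\eta,U)$, and so are \emph{almost surely constant}.

Invariance under the full group $A={\rm Aut}(G)$ is obtained by the usual averaging. As $L$ is a discrete cocompact subgroup of the locally compact group $A$, the space $A/L$ carries an $A$-invariant probability measure \cite[Appendix B.2]{BHV}. The law of $g\Gamma$ depends only on the coset $gL$, and its average over $A/L$ is the law of an $A$-invariant spanning tree with the same growth rates. It thus remains to estimate the two constants for $\Gamma$ itself, rooted at $o=(0,0)$.

\medskip\noindent
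\emph{Prescribing the highest lamps.}
Fix $k\ge3$. For $m\ge1$, divide the lamps of $[-km,km]$ into $2k$ blocks of $m$ consecutive lamps, named $J_{-k},\dots,J_{-1},J_1,\dots,J_k$ from left to right. For distinct indices $i_1,\dots,i_r$, let $E_m(i_1,\dots,i_r)$ be the event that, for each $j\le r$, the $j$th highest lamp of $[-km,km]$ lies in $J_{i_j}$ and is wrong at $o$. Then
\begin{equation}\label{prob}
{\bf P}\bigl(E_m(i_1,\dots,i_r)\bigr)=\prod_{j=1}^r\frac12\cdot\frac{m}{2km-j+1}\ \ge\ (4k)^{-r}.
\end{equation}
The bound does not depend on $m$. Recall that if each of a sequence of events has probability at least $\delta$, then with probability at least $\delta$ infinitely many of them occur.

\medskip\noindent
\emph{The lower growth rate.}
Suppose that $E_m(k,-k,\dots,2,-2,1,-1)$ holds, and denote the $2k$ highest lamps by $a_j\in J_{-j}$ and $b_j\in J_j$. Every pair $a_j,b_j$ is a trap for $o$. By $(*)$, the trajectory of $o$ crosses both $a_j$ and $b_j$ before it crosses $a_{j+1}$ or $b_{j+1}$. Going from one of $a_j,b_j$ to the other takes at least $2(j-1)m$ steps. Hence neither $a_k$ nor $b_k$ is crossed in the first
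\[
R=\sum_{j=1}^{k-1}2(j-1)m=(k-1)(k-2)m
\]
steps. So $o,p(o),\dots,p^R(o)$ all lie in the set $Q$ of vertices whose marker and support are strictly between $a_k$ and $b_k$.

If $p(x)\in Q$ then $x\in Q$, because the lamp crossed in this step is not wrong at $p(x)$, whereas $a_k$ and $b_k$ are. Once a simple path in $\Gamma$ takes a step from some $p(x)$ to $x$, all its later steps are of that kind. Thus the trajectory of every vertex of $B_\Gamma(o,R)$ contains one of $o,\dots,p^R(o)$, and
\[
|B_\Gamma(o,R)|\le|Q|\le 2km\,2^{2km}.
\]
By \eqref{prob}, with positive probability this holds for infinitely many $m$. The lower growth rate, being constant, is therefore at most $\frac{2k\log2}{(k-1)(k-2)}$. As $k$ was arbitrary, it is $0$.

\medskip\noindent
\emph{The upper growth rate.}
Condition on $E_m(-1,1,k)$ and on the positions $a\in J_{-1}$, $b\in J_1$, $d\in J_k$ of the three highest lamps. By $(*)$, the trajectory of $o$ corrects all wrong lamps between $a$ and $b$ and then crosses $b$. Let $y=p^\tau(o)$ be the vertex reached by this crossing.

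Altering the lamps of $y$ strictly between $b$ and $d$ in all possible ways gives at least $2^{(k-2)m}$ vertices, $y$ among them. From each of them the marker walks straight to the right until it has crossed $d$, because the nearest wrong lamp on its left is always $a$, the highest in $[-km,km]$. After $d-b\le km$ steps all these trajectories are at the same vertex. Hence
\begin{equation}\label{big}
|B_\Gamma(o,\tau+2km)|\ge 2^{(k-2)m}.
\end{equation}

To bound $\tau$, consider the lamps that are wrong at $o$, and call such a lamp a \emph{record} if it is higher than all such lamps between it and $0$. Along the trajectory of $o$, the marker always moves away from the higher of the two nearest wrong lamps; call this lamp $w$. It can only be replaced by a still higher lamp, so $w$ is higher than all lamps corrected so far, and in particular it is a record. The marker turns around only when $w$ is replaced, and it then stands between $0$ and the new $w$. Therefore the positions $t_i$ at which it turns before time $\tau$ satisfy $|t_i|\le|w_i|$ for distinct records $w_i\in[a,b]$. Let $S$ be the sum of $|e|$ over the records $e$ strictly between $a$ and $b$. Since the marker starts at $0$ and ends in $[0,m]$,
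\[
\tau\le 2\sum_i|t_i|+m\le 2(S+|a|+|b|)+m\le 2S+5m .
\]

Under our conditioning the pairs $(\eta(e),U(e))$, $a<e<b$, are exchangeable. As in the classical count of records, such a lamp $e$ is a record with probability at most $1/(|e|+\frac12)$, since it has to be the highest wrong lamp among the $|e|+\frac12$ lamps from $0$ to $e$. So the conditional expectation of $S$ is at most $2m$. By Markov's inequality, with conditional probability at least $1/2$ we have $S\le4m$, and then $\tau\le13m$.

By \eqref{prob} and \eqref{big}, with positive probability $|B_\Gamma(o,(2k+13)m)|\ge2^{(k-2)m}$ for infinitely many $m$. The constant upper growth rate $c$ is thus at least $\frac{k-2}{2k+13}\log2$. Letting $k\to\infty$ gives $c\ge\frac12\log2$.
\end{proof}

\end{document}
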